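\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ket}[1]{|#1\rangle}

\title{Short proofs of the finiteness criterion and the\\ Clebsch--Gordan formula for $U_{q,p}(\widehat{\mathfrak{sl}}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Konno's classification of the finite-dimensional irreducible pseudo-highest weight modules of $U_{q,p}(\widehat{\mathfrak{sl}}_2)$ directly from the Drinfeld relations. The proof uses no coproduct, no divided-power identities, and no classification theorem for the quantum affine algebra. We also give a short proof of his ${}_{12}V_{11}$ formula for elliptic Clebsch--Gordan coefficients, using only the three-term theta identity, and correct its printed prefactor.
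\end{abstract}

\section{Introduction}

The abstract of Konno's paper \cite{K} announces two theorems on representations. The first is a finiteness criterion in terms of elliptic Drinfeld polynomials \cite[Theorem 4.11]{K}. The second expresses Clebsch--Gordan coefficients as ${}_{12}V_{11}$ series \cite[Theorem 4.18]{K}. They are Theorems \ref{A} and \ref{B} below. Our two proofs are independent of each other.

\paragraph{Known proofs.}
For necessity in Theorem \ref{A}, Konno quotes the corresponding theorem for $U_q(\widehat{\mathfrak{sl}}_2)$, due to Chari and Pressley \cite[Theorem 3.4]{CP} following Drinfeld \cite{D}. That theorem contains the difficulty. Its proof rests on inductive identities for products of divided powers, and the recent account for Yangians in \cite{GI} is modelled on it. For sufficiency, both \cite{CP} and \cite{K} take tensor products of evaluation modules. This requires a second presentation of the algebra, a coproduct, and information about the coproducts of the currents. Gautam and Toledano Laredo \cite{GTL} classify irreducibles in all Lie types, in a different category, again relying on the Chari--Pressley classification. Konno and Motegi \cite{KM} extend the criterion to $\mathfrak{gl}_N$.

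The singular vectors in Theorem \ref{B} go back to Felder and Varchenko \cite{FV}, and ${}_{12}V_{11}$ series were obtained from corepresentations in \cite{KNR}. Konno's proof uses four lemmas, among them a noncommutative binomial theorem derived from the $RLL$ relations. For the vanishing statement it also uses the Frenkel--Turaev summation \cite{FT}.

\paragraph{What is new.}
The contribution is the following set of arguments.
\begin{enumerate}
\item \emph{Necessity.} We read off the Drinfeld parameters from a common zero of the Laurent polynomials that annihilate the longest nonzero product of lowering currents. One commutator then replaces all the divided-power identities.
\item \emph{Sufficiency.} We bound the rank of the Shapovalov matrix for distinct parameters and specialize. No tensor products are needed.
\item \emph{Clebsch--Gordan formula.} After rescaling the basis, one scalar recurrence replaces the four lemmas. The singular vector turns out to be a string of lowering operators applied to the top vector. As a result, the vanishing statement holds term by term, with no summation theorem.
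\end{enumerate}
Some ingredients are borrowed. Treating products of currents by commutative algebra is familiar from shuffle algebras; see for example \cite{Ne}. The auxiliary module in (2) is the known fixed-point model \cite{GV,Na,K2}, which we verify directly. The Pascal-type induction in (3) follows a method of Rosengren \cite{R}.

The only outside results used are the weak Nullstellensatz and the classical theta function facts listed next. From \cite{K} we take only the definitions and explicit formulas needed to state the theorems. We neither use nor reprove the Hopf algebroid axioms or Theorems 4.17 and 4.19 of \cite{K}.

\paragraph{Notation.}
Let $0<|q|<1$, $t=q^2$, and $p=q^{2r}=e^{-2\pi i/\tau}$ with $|p|<1$. Put
\[
\theta(x)=(x;p)_\infty(p/x;p)_\infty,\qquad
[u]=q^{u^2/r-u}\,\theta(q^{2u})/(p;p)_\infty^2 .
\]
The function $[u]$ is odd and entire, with simple zeros on $\Z r+\Z r\tau$. It satisfies $[u+r]=-[u]$ and $[u+r\tau]=-e^{-\pi i(2u/r+\tau)}[u]$. As in \cite{K}, $r$ is generic, so $[n]\ne0$ for integers $n\neq0$. Writing $[z\pm\kappa]=[z+\kappa][z-\kappa]$, Weierstrass' three-term identity reads
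\begin{equation}\label{W}
[z\pm\kappa][z'\pm\kappa']-[z\pm\kappa'][z'\pm\kappa]=[z\pm z'][\kappa\pm\kappa'].
\end{equation}

\section{The finiteness criterion}

\subsection{Statement}

The quantum loop algebra $U_q$ is generated by commuting elements $h$, $a_n$ ($n\ne0$) and the coefficients of $x^\pm(z)=\sum_{n\in\Z}x_n^\pm z^{-n}$. Put $\delta(z)=\sum_{n\in\Z}z^n$ and
\[
\psi^\pm(z)=q^{\pm h}\exp\Bigl(\pm(q-q^{-1})\sum_{n>0}a_{\pm n}z^{\mp n}\Bigr).
\]
The defining relations are
\begin{gather}
[h,x^\pm(z)]=\pm2x^\pm(z),\qquad
[a_n,x^\pm(z)]=\pm\frac{t^n-t^{-n}}{n(q-q^{-1})}\,z^nx^\pm(z),\label{R1}\\
(z-t^{\pm1}w)\,x^\pm(z)x^\pm(w)=(t^{\pm1}z-w)\,x^\pm(w)x^\pm(z),\label{R2}\\
[x^+(z),x^-(w)]=\delta(z/w)\,\frac{\psi^+(z)-\psi^-(z)}{q-q^{-1}}.\label{R3}
\end{gather}
For a rational function $R(z)$, let $R^+$ and $R^-$ be its expansions at $z=\infty$ and $z=0$. Exponentiating \eqref{R1} gives
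\begin{equation}\label{R4}
\psi^\pm(z)x^-(w)=g(z,w)^\pm\,x^-(w)\psi^\pm(z),\qquad g(z,w)=\frac{z-tw}{tz-w}.
\end{equation}

Konno's elliptic loop algebra $U_{q,p}(L(\mathfrak{sl}_2))$ is obtained from $U_q$ by extending scalars to a field $\F$ of functions of a variable $P$ and adjoining $e^{\pm Q}$. Here $e^Q$ commutes with $U_q$ and $e^Qf(P)=f(P+1)e^Q$. With $z=q^{2u}$, the elliptic Cartan currents are\footnote{This is the normalization of $H^+$ with which the constant in \cite[Theorem 4.11]{K} is computed. The other normalizations in \cite{K} differ by powers of $q^h$, which only multiply $c_V$ below by a power of $q^N$.}
\begin{equation}\label{H}
H^+(u)=q^{2h}z^{h/r}\exp\Bigl((q-q^{-1})\sum_{n\ne0}\frac{a_nz^{-n}}{1-p^n}\Bigr)e^{2Q},\qquad H^-(u)=H^+(u-r).
\end{equation}
A module $V$ is \emph{pseudo-highest weight} if it is generated by a vector $\Omega\ne0$ with
\[
x^+(z)\Omega=0,\qquad e^Q\Omega=\Omega,\qquad h\Omega=\lambda\Omega,\qquad \psi^\pm(z)\Omega=A^\pm(z)\Omega,
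\]
where $A^\pm(z)\in\C[[z^{\mp1}]]$. We use the usual type 1 convention $\lambda\in\Z$; see the remark at the end of this section. Fix a strip $\Sigma\subset\C$ that $\alpha\mapsto q^{2\alpha}$ maps bijectively onto $\C^\times$.

\begin{theorem}\label{A}
An irreducible pseudo-highest weight module $V$ is finite-dimensional over $\F$ if and only if there are $N\ge0$ and $\alpha_1,\dots,\alpha_N\in\Sigma$ such that
\begin{equation}\label{ell}
H^\pm(u)\Omega=c_V\frac{\cP(u+1)}{\cP(u)}\,\Omega,\qquad
\cP(u)=\prod_{j=1}^N[u-\alpha_j],\qquad c_V=q^{\frac{r-1}{r}N}\prod_{j=1}^Nq^{2\alpha_j/r}.
\end{equation}
The $\alpha_j$ are unique up to order, and $\dim_\F V\le2^N$.
\end{theorem}

Konno describes $\cP$ as an entire function, with zeros $\alpha_j$ modulo periods, such that
\[
\cP(u+r)=(-1)^N\cP(u),\qquad
\cP(u+r\tau)=(-1)^Ne^{-\pi i\sum_j(2(u-\alpha_j)/r+\tau)}\cP(u).
\]
This is the same function up to a scalar: its quotient by $\prod_j[u-\alpha_j]$ is entire and doubly periodic.

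As in \cite[Theorem 4.8]{K}, eigenvalues of currents are compared as series in $p$ and $z$. Put $b_j=q^{2\alpha_j}$. From $\theta(x)=-x\theta(1/x)$ and $\log\theta(x)=-\sum_{n\ne0}x^n/(n(1-p^n))$ we get
\begin{equation}\label{exp}
c_V\frac{\cP(u+1)}{\cP(u)}
=q^{2N}z^{N/r}\prod_j\frac{\theta(b_j/tz)}{\theta(b_j/z)}
=q^{2N}z^{N/r}\exp\Bigl(\sum_{n\neq0}\frac{(1-t^{-n})\sum_jb_j^n}{n(1-p^n)}\,z^{-n}\Bigr).
\end{equation}
This is the expansion meant for $H^+$. The equation for $H^-$ is the same equation with $u$ replaced by $u-r$.

\subsection{Proof}

Comparing \eqref{H} with \eqref{exp}, condition \eqref{ell} says exactly that $\lambda=N$ and
\[
n(q-q^{-1})\,a_n\Omega=(1-t^{-n})\sum_jb_j^n\,\Omega\qquad(n\ne0).
\]
Thus $N$ and the power sums of the $b_j$ are determined by $V$, which proves uniqueness. Exponentiating, \eqref{ell} is equivalent to
\begin{equation}\label{rat}
A^\pm(z)=\Bigl(\prod_{j=1}^N\omega(z,b_j)\Bigr)^\pm,\qquad \omega(z,w)=\frac{qz-q^{-1}w}{z-w}.
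\end{equation}

The relations let us move every $x^+_k$ to the right and every $x^-_k$ to the left. Hence $V=\bigoplus_{n\ge0}V_n$, where $V_n$ is the $\F$-span of the vectors $x^-_{k_1}\cdots x^-_{k_n}\Omega$. On $V_n$ the element $h$ acts by $\lambda-2n$.

\paragraph{Necessity.}
Suppose $\dim_\F V<\infty$. Let $N$ be maximal with $V_N\neq0$, and put
\[
W=x^-(w_1)\cdots x^-(w_N)\Omega\ne0 .
\]
The Laurent polynomials $f\in\C[w_1^{\pm1},\dots,w_N^{\pm1}]$ with $fW=0$ form a proper ideal $J$. By the Nullstellensatz, $J$ has a zero $b=(b_1,\dots,b_N)\in(\C^\times)^N$.

\emph{Step 1: sort the zero.} Let $s_i$ exchange $w_i$ and $w_{i+1}$. By \eqref{R2},
\[
(tw_i-w_{i+1})W=(w_i-tw_{i+1})\,s_iW,
\]
so $f\in J$ implies $(tw_i-w_{i+1})\,s_if\in J$. If $|b_i|<|b_{i+1}|$, then $tb_i\ne b_{i+1}$, and hence $s_ib$ is also a zero of $J$. We may therefore assume $|b_1|\ge\dots\ge|b_N|$.

\emph{Step 2: one commutator.} Since $V_{N+1}=0$, for $0\le i\le N$ we have
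\[
x^-(w_1)\cdots x^-(w_i)\;x_0^-\;x^-(w_{i+1})\cdots x^-(w_N)\Omega=0 .
\]
Apply $\prod_j(z-w_j)\,x^+(z)$ and move $x^+(z)$ to the right, where it kills $\Omega$. As $(z-w_j)\delta(z/w_j)=0$, only its commutator with $x^-_0$ survives. By \eqref{R3} and \eqref{R4},
\[
\prod_{j=1}^N(z-w_j)\Bigl(A^+(z)\prod_{j>i}g(z,w_j)^+-A^-(z)\prod_{j>i}g(z,w_j)^-\Bigr)W=0 .
\]
In the factor multiplying $W$, the coefficient of each power of $z$ is a Laurent polynomial in the $w_j$. It lies in $J$, so it vanishes at $b$. With $D(z)=\prod_j(z-b_j)$, this gives
\[
D(z)A^+(z)\prod_{j>i}g(z,b_j)^+=D(z)A^-(z)\prod_{j>i}g(z,b_j)^- .
\]
The left side lies in $z^N\C[[z^{-1}]]$ and the right side in $\C[[z]]$, so both are polynomials. The case $i=N$ gives $A^\pm=(R/D)^\pm$ for a polynomial $R=q^\lambda z^N+\cdots$. The other cases then say that
\begin{equation}\label{poly}
R(z)\prod_{j>i}\frac{z-tb_j}{tz-b_j}\quad\text{is a polynomial for every }i.
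\end{equation}

\emph{Step 3: read off the roots.} Let $\xi$ occur $\mu$ times among the $b_j$, first as $b_{i+1}$. At $z=\xi/t$, exactly $\mu$ denominators in \eqref{poly} vanish. No factor $z-tb_j$ vanishes there, because $|tb_j|\le|t\xi|<|\xi/t|$ for $j>i$. So $(z-\xi/t)^\mu$ divides $R$. This accounts for all $N$ roots, and
\[
R(z)=q^\lambda\prod_j(z-b_j/t).
\]
Finally, $A^-(0)=q^{-\lambda}$ gives $q^{2\lambda}=q^{2N}$. Thus $\lambda=N$, and \eqref{rat} holds.

\paragraph{Sufficiency.}
Assume \eqref{rat}. Define a matrix $M_n$, indexed by $k,l\in\Z^n$, by
\[
x^+_{k_1}\cdots x^+_{k_n}\,x^-_{l_1}\cdots x^-_{l_n}\Omega=M_n(k,l)\,\Omega .
\]
By \eqref{R3} and \eqref{R4}, its entries are universal polynomials in the coefficients of $A^\pm$. They are therefore Laurent polynomials in $b$ over $\C$. A vector of $V_n$ killed by all $x^+_{k_1}\cdots x^+_{k_n}$ generates a submodule inside $\bigoplus_{m>0}V_m$, so it is zero by irreducibility. Hence $\dim_\F V_n=\operatorname{rank}M_n$, and it suffices to prove
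\[
\operatorname{rank}M_n\le\binom Nn .
\]
This asserts the vanishing of certain minors, which are continuous in $b$. So we may assume that the $b_j$ are distinct.

Put $\omega_{ij}=\omega(b_i,b_j)$. On the vector space with basis $\ket I$, $I\subseteq\{1,\dots,N\}$, define
\[
E_i\ket I=\prod_{j\in I\setminus\{i\}}\omega_{ji}\;\ket{I\setminus\{i\}}\quad(i\in I),\qquad
F_i\ket I=\prod_{j\notin I\cup\{i\}}\omega_{ij}\;\ket{I\cup\{i\}}\quad(i\notin I),
\]
with value zero in the other cases. Set
\begin{gather*}
x^+(z)=\sum_i\delta(z/b_i)E_i,\qquad x^-(z)=\sum_i\delta(z/b_i)F_i,\qquad h\ket I=(N-2|I|)\ket I,\\
n(q-q^{-1})\,a_n\ket I=\Bigl((1-t^{-n})\sum_{j\notin I}b_j^n+(1-t^n)\sum_{j\in I}b_j^n\Bigr)\ket I .
\end{gather*}
Relation \eqref{R1} is immediate, and $\psi^\pm(z)$ acts on $\ket I$ by $\Psi_I^\pm$, where
\[
\Psi_I(z)=\prod_{j\notin I}\omega(z,b_j)\prod_{j\in I}\omega(b_j,z).
\]
From the definitions, $E_i^2=F_i^2=0$, and for $i\ne k$,
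\[
\omega_{ki}E_iE_k=\omega_{ik}E_kE_i,\qquad \omega_{ik}F_iF_k=\omega_{ki}F_kF_i,\qquad E_iF_k=F_kE_i .
\]
These give \eqref{R2} and remove the cross terms from \eqref{R3}. Also $[E_i,F_i]\ket I=\rho_i\ket I$, where
\[
\rho_i=\pm\prod_{j\notin I\cup\{i\}}\omega_{ij}\prod_{j\in I\setminus\{i\}}\omega_{ji}
=\lim_{z\to b_i}\frac{(1-b_i/z)\Psi_I(z)}{q-q^{-1}},
\]
with the plus sign for $i\notin I$. Partial fractions give $\Psi_I^+-\Psi_I^-=(q-q^{-1})\sum_i\rho_i\,\delta(z/b_i)$, which proves \eqref{R3}.

We have built a $U_q$-module in which $\ket\varnothing$ is killed by $x^+(z)$ and has the eigenvalues \eqref{rat}. Computed in this module, $M_n$ factors through the span of the $\ket I$ with $|I|=n$. So its rank is at most $\binom Nn$, and Theorem \ref{A} is proved. \qed

\begin{remark}
Both conventions in the statement are needed for it to be true.

(i) The type 1 convention is tacit in \cite{K}. Without it, a one-dimensional module with $q^h=-1$ is a counterexample. It costs nothing: Step 3 gives $q^{2(\lambda-N)}=1$ for any $\lambda\in\C$, and $h\mapsto h+\kappa$, $x^+\mapsto q^\kappa x^+$ is an automorphism whenever $q^{2\kappa}=1$.

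(ii) Equality of series in \eqref{ell} cannot be weakened to equality of meromorphic continuations. Take $\lambda=0$ and $A^\pm=(S(pz)/S(z))^\pm$, with $S$ rational and nonconstant and $S(0)=S(\infty)=1$. Then \eqref{rat} fails, so $V$ is infinite-dimensional. Yet the eigenvalue of $H^+$ continues to $\prod_{k\in\Z}S(p^{k+1}z)/S(p^kz)=1$.
\end{remark}

\section{The Clebsch--Gordan formula}

\subsection{Statement}

For $n\ge0$ put $[x]_n=[x][x+1]\cdots[x+n-1]$ and $[x]_{-n}=1/[x-n]_n$. Write $[x_1,\dots,x_d]_n=\prod_c[x_c]_n$. The very-well-poised series is
\[
{}_{12}V_{11}(u_0;u_1,\dots,u_7)=\sum_{i\ge0}\frac{[u_0+2i]}{[u_0]}\prod_{c=0}^7\frac{[u_c]_i}{[u_0+1-u_c]_i}.
\]
It is called balanced if $u_1+\dots+u_7=3u_0+2$.

The evaluation module $V^{(l)}(q^{2a})$ has a basis $v_0,\dots,v_l$ over the meromorphic functions of $P$. With $x=u-a+\frac{l+1}2$ and $v_{l+1}=0$, the three entries of the $L$-operator that we need act by
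\begin{align*}
\alpha(u)\,f(P)v_i&=\frac{[x-i][P-i][P+l-i+1]}{[P][P+l-2i+1]}\,f(P+1)v_i,\\
\beta(u)\,f(P)v_i&=\frac{[x-i-1+P][i+1]}{[P+l-2i-1]}\,f(P-1)v_{i+1},\\
\delta(u)\,f(P)v_i&=[x-l+i]\,f(P-1)v_i .
\end{align*}
We have dropped Konno's common scalar factor $-1/\varphi_l(u-a)$, which does not depend on $P$.

In $V^{(l_1)}(q^{2a})\otimes V^{(l_2)}(q^{2b})$, scalars move by the rule $v_i\otimes f(P)v_j=f(P-l_2+2j)v_i\otimes v_j$. As in \cite{K}, we write them in the first factor. Put
\[
B(u)=\alpha(u)\otimes\beta(u)+\beta(u)\otimes\delta(u),\qquad B_m(u)=B(u)B(u+1)\cdots B(u+m-1).
\]
Thus Konno's $\Delta(\beta(u))$ is $B(u)/(\varphi_{l_1}(u-a)\varphi_{l_2}(u-b))$.

Fix $0\le s\le\min(l_1,l_2)$. From now on,
\[
l=l_1+l_2-2s,\qquad b-a=\tfrac l2+1,\qquad x=u-a+\tfrac{l_1+1}2 .
\]
Up to a constant, Konno's singular vector is
\[
v^{(s)}=\sum_{i+j=s}\frac{[P-l_2+j]_j\,[l_2-s+1]_i}{[P+1]_j\,[-l_1]_i}\;v_i\otimes v_j .
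\]
We use only this formula, not the fact that the vector is singular.

\begin{theorem}\label{B}
For $m>l$ we have $B_m(u)v^{(s)}=0$. For every $m\ge0$,
\[
B_m(u)v^{(s)}=\sum_{k=\max(0,m+s-l_2)}^{\min(l_1,m+s)}c_k\;v_k\otimes v_{m+s-k},
\]
where, with $\nu=P+m-2k$ and $Y=x-l-1+m-k$,
\begin{align*}
c_k={}&\frac{[1]_m[1]_{m+s-k}}{[1]_s[1]_{m-k}}\;\frac{[\nu-l_2+s]_s}{[\nu+1]_s}\;
\frac{[x,\,Y+P]_{m-k}\,[x+\nu,\,Y]_k}{[P+1]_{m-k}\,[P+l_1-2k+1]_k}\\
&\times{}_{12}V_{11}(\nu;\,-k,\,-s,\,P-k,\,l_2-s+1,\,1-x,\,Y+\nu+k,\,\nu+l_1+1).
\end{align*}
\end{theorem}

The series is balanced and stops at $i=\min(k,s)$. When $k>m$, the product of denominators $[1]_{m-k}[m-k+1]_i$ is read as $[1]_{m-k+i}$, and terms with $m-k+i<0$ are omitted.

\begin{remark}
This corrects two misprints in the arXiv version of \cite[Theorem 4.18]{K}. The coefficient printed there must be multiplied by $[P+m-2k]/([P-k][P+m-k])$. Indeed, at $m=s=0$ the printed formula reads $v^{(0)}=[P]v^{(0)}$. Also, the argument of $\varphi_{l_2}$ there should be $u-b+i-1$. The series itself is unchanged.
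\end{remark}

\subsection{Proof}

For the component $v_i\otimes v_j$, put
\[
X=x-i,\qquad Y=u-b-\tfrac{l_2-1}2+j=x-l-s-1+j .
\]
At $j=m+s-k$ this is the $Y$ of the theorem. By the definitions, $B(u)$ sends $\sum f_{ij}(P)\,v_i\otimes v_j$ to the vector with coefficients
\[
\frac{[X][Y+P][j][P-i][P+l_1-i+1]}{[P][P+1][P+l_1-2i+1]}\,f_{i,j-1}(P+1)
+\frac{[X+P][Y][i]}{[P+l_1-2i+1]}\,f_{i-1,j}(P-1).
\]
Coefficients with a negative index are zero. Introduce coordinates $\Phi_{ij}$ by
\[
f_{ij}=G_{ij}\Phi_{ij},\qquad G_{ij}(P)=(-1)^i\,\frac{[1]_i[1]_j[P-i]_{i+1}}{[P+l_1-2i+1]_i}.
\]
Since
\[
\frac{G_{i,j-1}(P+1)}{G_{ij}(P)}=\frac{[P+1][P+l_1-2i+1]}{[j][P-i][P+l_1-i+1]},\qquad
\frac{G_{i-1,j}(P-1)}{G_{ij}(P)}=-\frac{[P+l_1-2i+1]}{[i][P]},
\]
the operator becomes
\begin{equation}\label{Bop}
(B(u)\Phi)_{ij}(P)=\frac{[X][Y+P]}{[P]}\,\Phi_{i,j-1}(P+1)-\frac{[X+P][Y]}{[P]}\,\Phi_{i-1,j}(P-1).
\end{equation}

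\begin{lemma}\label{string}
We have $(B_m(u)\Phi)_{ij}(P)=\sum_{n+n'=m}K_{n,n'}(X,Y,P)\,\Phi_{i-n,j-n'}(P-n+n')$, where for $n,n'\ge0$
\[
K_{n,n'}=(-1)^n\frac{[1]_{n+n'}}{[1]_n[1]_{n'}}\,\frac{[P-n+n']}{[P-n]_{n+n'+1}}\,[X+n,\,Y+P]_{n'}\,[X+P+n',\,Y]_n .
\]
\end{lemma}

\begin{proof}
We have $K_{0,0}=1$ and $B_m(u)=B(u)B_{m-1}(u+1)$. By induction, it suffices to show for $n+n'>0$ that
\[
K_{n,n'}(X,Y,P)=\frac{[X][Y+P]}{[P]}K_{n,n'-1}(X+1,Y,P+1)-\frac{[X+P][Y]}{[P]}K_{n-1,n'}(X+2,Y+1,P-1),
\]
where $K$ is zero if an index is negative. Dividing by the left side and clearing denominators turns this into
\begin{multline*}
[n+n'][P][X+n][X+P+n']\\
=[n'][P-n][X][X+P+n+n']+[n][P+n'][X+P][X+n+n'] .
\end{multline*}
This is \eqref{W} with $\kappa=\frac{P+n+n'}2$, $\kappa'=\frac{P-n-n'}2$, $z=X+\kappa$ and $z'=\frac{P-n+n'}2$.
\end{proof}

\paragraph{The coefficients.}
The coordinates of $v^{(s)}$ are
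\begin{equation}\label{S}
S_{ij}(P)=(-1)^i\,\frac{[P-l_2+j]_j\,[l_2-s+1,\,P+l_1-2i+1]_i}{[1]_i[1]_j\,[-l_1]_i\,[P-i]_{s+1}}\qquad(i+j=s).
\end{equation}
By Lemma \ref{string},
\[
c_k=G_{k,m+s-k}(P)\sum_{i=\max(0,k-m)}^{\min(k,s)}K_{k-i,m-k+i}(x-k,Y,P)\,S_{i,s-i}(\nu+2i).
\]
The elementary rules $[w]_{n+i}=[w]_n[w+n]_i$ and $[w-i]_i=(-1)^i[1-w]_i$ give
\begin{align*}
K_{k-i,m-k+i}&=(-1)^k\frac{[1]_m[x,Y+P]_{m-k}[x+\nu,Y]_k}{[1]_k[P-k]_{m+1}}\cdot
\frac{[\nu+2i]\,[-k,P-k,1-x,Y+\nu+k]_i}{[1]_{m-k+i}\,[\nu+k+1,x+\nu,1-Y-k]_i},\\
S_{i,s-i}(\nu+2i)&=\frac{[\nu-l_2+s]_s}{[1]_s[\nu+1]_s}\cdot
\frac{[\nu,\,-s,\,l_2-s+1,\,\nu+l_1+1]_i}{[\nu]\,[1,\,\nu+s+1,\,\nu-l_2+s,\,-l_1]_i}.
\end{align*}
The product of the two factors depending on $i$ is the $i$-th term of the stated ${}_{12}V_{11}$, divided by $[1]_{m-k}$. The other two factors, multiplied by $G_{k,m+s-k}(P)$, give the rest of the prefactor. This proves the formula for $c_k$.

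\paragraph{The vanishing.}
We need one of the $RLL$ relations, which is easily checked directly.

\begin{lemma}\label{comm}
$B(u)B(u')=B(u')B(u)$.
\end{lemma}

\begin{proof}
Let $X',Y'$ be the values of $X,Y$ at $u'$, so $X'-Y'=X-Y$. Expand $(B(u)B(u')\Phi)_{ij}(P)$ by \eqref{Bop}. The coefficients of $\Phi_{i,j-2}(P+2)$ and $\Phi_{i-2,j}(P-2)$ are
\[
\frac{[X][X'][Y+P][Y'+P]}{[P][P+1]}\qquad\text{and}\qquad\frac{[X+P][X'+P][Y][Y']}{[P][P-1]},
\]
both symmetric in $u,u'$. The coefficient of $\Phi_{i-1,j-1}(P)$ is $-1/[P]$ times
\[
\frac{[X][Y+P][X'+P+1][Y'-1]}{[P+1]}+\frac{[X+P][Y][X'+1][Y'+P-1]}{[P-1]}.
\]
From each summand subtract its image under $u\leftrightarrow u'$. Apply \eqref{W} with $z=\frac{X+Y+P}2$ and $z'=\frac{X'+Y'+P}2$. The two differences are $-[X-Y+1][z\pm z']$ and $[X-Y+1][z\pm z']$, and they cancel.
\end{proof}

Let $u_0=a+\frac{l_1+1}2-s$. At $u=u_0$ we have $X=l_1+1-s-i$ and $Y=j-l_2$. The only nonzero coordinate of $v_0\otimes v_0$ is $\Phi_{00}=1/[P]$. By Lemma \ref{string}, the coordinates of $B_s(u_0)(v_0\otimes v_0)$ are therefore
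\[
(-1)^i\,\frac{[1]_s\,[l_1-s+1,\,P-l_2+j]_j\,[P+l_1-2i+1,\,j-l_2]_i}{[1]_i[1]_j[P-i]_{s+1}}\qquad(i+j=s).
\]
Here $[j-l_2]_i=(-1)^i[l_2-s+1]_i$ and $[l_1-s+1]_j=(-1)^i[l_1-s+1]_s/[-l_1]_i$. Comparing with \eqref{S}, we find
\[
B_s(u_0)(v_0\otimes v_0)=[1]_s[l_1-s+1]_s\;v^{(s)},
\]
and the constant is nonzero. By Lemma \ref{comm}, $B_m(u)v^{(s)}$ is thus a multiple of
\[
B_s(u_0)\bigl(B_m(u)(v_0\otimes v_0)\bigr),
\]
whose components have $i+j=m+s$.

Expand the outer operator $B_s(u_0)$ by Lemma \ref{string}. For $n+n'=s$, the kernel $K_{n,n'}$ contains the factors
\[
[X+n]_{n'}=[l_1-i-n'+1]_{n'}\qquad\text{and}\qquad[Y]_n=[j-l_2]_n .
\]
The first is zero if $n'>l_1-i$, and the second is zero if $n>l_2-j$. A nonzero term therefore requires $s\le l_1+l_2-(m+s)$, that is, $m\le l$. For $m>l$ every term vanishes, and Theorem \ref{B} is proved. \qed

\end{document}
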